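\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\PV}{\mathcal{PV}}
\newcommand{\ms}{\mathsf m}
\newcommand{\rT}{\mathrm T}
\newcommand{\ep}{\epsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\dMS}{\dot{\mathrm{SS}}}
\newcommand{\mhom}{\mu\mathit{hom}}
\newcommand{\msh}{\mu\mathit{sh}}
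\newcommand{\cHom}{\mathcal{H}om}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ob}{Ob}

\begin{document}
\title{\bf Categorification of intersections of singular Lagrangians:\\ perverse sheaves, and an integer obstruction\\ in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bussi constructed a canonical perverse sheaf on the intersection of two oriented Lagrangian submanifolds of a complex symplectic manifold. We extend her theorem to singular Lagrangians that are smooth in codimension one, for instance normal ones.

To each such oriented Lagrangian $L$ we attach an integer $o(L)$, determined by its singularities in codimension two. Over $\Z$ or a field in which $o(L)$ and $o(M)$ vanish, $L\cap M$ carries a canonical self-dual perverse sheaf with monodromy. It extends Bussi's sheaf and categorifies the intersection number. If the singular loci have codimension at least three there is no condition.

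The condition cannot be removed. We give a normal Lagrangian surface for which such a sheaf exists in characteristic $3$ and in no other characteristic, and surfaces with isolated singularities for which it exists over no field.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $(S,\omega)$ be a complex symplectic manifold of dimension $2n$, let $L,M\subset S$ be Lagrangian, and put $X=L\cap M$. Suppose first that $L,M$ are smooth and that square roots $K_L^{1/2},K_M^{1/2}$ are given. Bussi \cite[Thm.~2.1]{Bu} constructed a canonical perverse sheaf $P^\bullet_{L,M}$ on $X$, with Verdier duality and monodromy isomorphisms; see also \cite{BBDJS}. For compact $X$, its Euler characteristic is the intersection number $L\cdot M$.

The number $L\cdot M$ is also defined for singular Lagrangians, and one would like to categorify it in the same way. The method of \cite{Bu,BBDJS} does not apply, because $X$ need no longer be a critical locus locally. For example, the zero section of $T^*\C^3$ meets the conormal variety of a quadric cone in the reduced cone itself.

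We treat Lagrangian subvarieties whose singular locus has codimension at least two. An \emph{orientation} of such an $L$ is a square root of the canonical bundle of $L^\reg$. Our first main result combines Theorems \ref{main} and \ref{obstr}.

\medskip
\noindent\textbf{Theorem} {\it Each oriented Lagrangian subvariety $L\subset S$ which is smooth in codimension one has an invariant $o(L)\in\Z_{\ge0}$, either zero or square-free, with the following properties. Let $A$ be $\Z$ or a field.
\begin{itemize}
\item[\rm(a)] $L$ admits a sheaf quantization over $A$ near each of its points (Definition \ref{quant}) if and only if $o(L)=0$ in $A$.
\item[\rm(b)] $o(L)$ is determined by the germs of $L$ at one general point of each codimension two component of $L^\sing$. If there is no such component then $o(L)=0$.
\item[\rm(c)] If $o(L)=o(M)=0$ in $A$, there is a canonical $P^\bullet_{L,M}\in\Perv(X;A)$ with isomorphisms
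$$\Sigma_{L,M}:P^\bullet_{L,M}\to\bD_X(P^\bullet_{L,M}),\qquad \rT_{L,M}:P^\bullet_{L,M}\to P^\bullet_{L,M}.$$
On $L^\reg\cap M^\reg$ these are the data of \cite{Bu}. The characteristic cycle of $P^\bullet_{L,M}$ is the normal cone of $X$ in $L\times M$. If $X$ is compact then $\chi(X,P^\bullet_{L,M})=L\cdot M$.
\end{itemize}}

Thus Bussi's sheaf exists over $\Z$ for all oriented Lagrangians with singular locus of codimension at least three, such as the cone over $\PP^1\times\PP^1\times\PP^1\subset\PP^7$. Moreover, a Lagrangian that can be quantized in characteristic zero, or in infinitely many characteristics, can be quantized over $\Z$. In characteristic zero and codimension three, existence of quantizations is a case of the theorem of Kashiwara and Vilonen \cite{KV}. We discuss this and other earlier work in \S\ref{s4}.

The proof has three steps.
\begin{itemize}
\item[(i)] In a cotangent chart $T^*W$, we replace the generating function of a Lagrangian by a \emph{generating sheaf} on $W\times\C$. Its vanishing cycles give the local model of $P^\bullet_{L,M}$.
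\item[(ii)] The local models are locally constant in families of charts. Degenerate charts occur only in codimension two, so parallel transport has no holonomy and the local models glue.
\item[(iii)] A generating sheaf is obtained from a filtered local system with prescribed associated graded. We construct it by successive approximation around a singular stratum of codimension $d$. Morse theory shows that the obstruction complexes live in degrees $\ge d$. For $d=2$ the obstructions lie in free abelian groups, and this produces $o(L)$.
\end{itemize}

One might hope that (c) holds with no condition on $o$, by some other construction. Our second main result, Theorem \ref{examples}, rules this out.

\medskip
\noindent\textbf{Theorem} {\it There are oriented Lagrangian surfaces $L,M$, with $L$ normal, $M$ smooth and $X$ compact, such that $o(L)=3$ and the following holds. Over a field, Bussi's sheaf on $L^\reg\cap M$ extends to a perverse sheaf on $X$ with Euler characteristic $L\cdot M$ if and only if the characteristic is $3$. There are also examples where $L$ has isolated singularities, $o(L)=1$, and no such extension exists over any field.}

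\medskip
We do not treat singularities in codimension one, and we do not construct a mixed Hodge module structure at singular points.

\begin{center}\textbf{Outline of the paper}\end{center}

Section \ref{s1} recalls microlocal sheaf theory and sets up generating sheaves. Section \ref{s2} constructs $P^\bullet_{L,M}$. Section \ref{s3} defines $o(L)$ and computes the examples. Section \ref{s4} concerns related work and open questions.

\begin{center}\textbf{Notations and conventions}\end{center}

We use the analytic topology. The coefficient ring $A$ is $\Z$ or a field. Over $\Z$, Euler characteristics and characteristic cycles are computed after tensoring with $\mathbb Q$. A Lagrangian subvariety is a reduced analytic subspace of pure dimension $n$ on whose smooth locus $\omega$ vanishes. \emph{All Lagrangians are assumed oriented and smooth in codimension one.} Complex covectors are identified with their real parts. We put $\phi_uG=R\Gamma_{\{\Re u\ge0\}}(G)|_{u=0}$, so that $\PV^\bullet_{U,f}=\phi_f(A_U[\dim U])$ along $f=0$.

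\section{Background material}\label{s1}

\subsection{Microlocal sheaf theory}

For a complex of sheaves $F$ on a real analytic manifold $U$, let $\MS(F)\subset T^*U$ be its microsupport and $\dMS(F)$ the part outside the zero section. We use freely the estimates of \cite[\S5.4]{KS} for proper direct images and for non-characteristic inverse images and tensor products. We also need the following facts.

\begin{itemize}
\item[(S1)] Let $\msh$ be the stack associated with the localized categories $\Omega\mapsto D^b(U;\Omega)$. Its stalk at $p$ is $D^b(U;p)$, and its sheaf of morphisms is $H^0\mhom$ \cite[Thm.~6.1.2]{KS}.

\item[(S2)] For constructible $F$ there is Sato's triangle
$$D'F\otimes F'\to R\cHom(F,F')\to R\dot\pi_*\mhom(F,F'),$$
where $D'F=R\cHom(F,A)$ and $\dot\pi$ is the projection from the complement of the zero section \cite[\S\S4.3--4.4]{KS}.

\item[(S3)] Suppose the ray of $p\in T^*_yU$ is isolated in $\dMS(F)\cap T^*_yU$. Then $F$ is isomorphic in $D^b(U;p)$ to some $F'$ such that, over a neighbourhood of $y$, $\dMS(F')$ is the germ of $\MS(F)$ along that ray. This follows from \cite[Prop.~6.1.4]{KS}, applied to a narrow cone around $p$.

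\item[(S4)] Let $\chi:\Omega\to\Omega'$ be a homogeneous contact transformation. Suppose a constructible kernel is simple along the graph of $\chi$ and has no other microsupport over $\Omega$ or $\Omega'$. Then it induces an equivalence of the stacks $\msh$ on $\Omega$ and $\Omega'$ \cite[Thm.~7.2.1]{KS}.

\item[(S5)] Let $U$ be complex. A complex with finitely generated stalks whose microsupport lies in a conic complex Lagrangian subvariety is $\C$-constructible \cite[Thm.~8.5.5]{KS}. Microlocal stalks at generic points are exact for the perverse t-structure \cite[Thm.~10.3.12]{KS}. For perverse $G,G'$ we have $\mhom(G,G')[\dim U]\in{}^pD^{\ge0}$ \cite[10.3.19--20]{KS}. Where both microsupports lie in one smooth Lagrangian, $\mhom(G,G')$ is locally constant on it \cite[Cor.~6.4.3]{KS}.

\item[(S6)] The functor $\phi_u$ is t-exact, and $\phi_uG$ vanishes where $du\notin\MS(G)$. It has a natural monodromy and commutes naturally with Verdier duality \cite{Ma2}, compatibly with closed embeddings. Normalize characteristic cycles to be effective on perverse sheaves. Then, over $u=0$,
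$$\CC(\phi_uG)=\lim_{c\to\infty}c\cdot(\CC(G)-du),$$
where translation and scaling act on cotangent fibres \cite[\S2]{Ma1}. If $G$ has compact support, $\chi(U,G)$ is the intersection number of $\CC(G)$ with the zero section \cite[\S9.5]{KS}.
\end{itemize}

\subsection{Quantizations of oriented Lagrangians}

Let $W$ be a complex manifold of dimension $n$ with a square root $K_W^{1/2}$. Let $L\subset T^*W$ be a locally closed Lagrangian, and write its points as $z=(\pi(z),\xi(z))$. Locally the Liouville form has a continuous primitive $f$ on $L$, whose graph is a Legendrian subvariety \cite[Prop.~2.5.3]{DK}. We identify $L$ with this graph, so that $f$ is holomorphic and $df=\xi\,d\pi$ along every arc in $L$. With $u$ the coordinate on $\C$, put
$$\hat L=\bigl\{\bigl(\pi(z),f(z);\lambda(du-\xi(z))\bigr):z\in L,\ \lambda\in\C^*\bigr\}\subset T^*(W\times\C).$$

Let $L^\et\subset L^\reg$ be the locus where $\pi$ is a local biholomorphism. We use only Darboux charts in which $L^\et$ is dense. This is so when $\pi$ is finite. Charts that are finite near a given point $(x,\xi)=(0,0)$ exist. Indeed, for a generic symmetric matrix $\beta$ the origin is isolated in $L\cap\{x=\beta\xi\}$, because the pairs $(z,\beta)$ with $\xi\neq0$ and $x=\beta\xi$ form a variety of the same dimension as the space of matrices.

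As in \cite{Bu}, consider the principal $\Z_2$-bundle on $L^\et$ of isomorphisms $\pi^*K_W^{1/2}\to K_L^{1/2}$ with square $\det d\pi$. Let $Q$ be the associated rank one local system, and also its pullback to $\hat L^\et=L^\et\times\C^*$.

Let $\cG$ be an object of $\msh$ with microsupport in $\hat L$. Near a point of $\hat L^\et$ it has the form $\ms\otimes A_{\{u=f\}}[n]$ for a complex of $A$-modules $\ms$ \cite[Prop.~6.6.1]{KS}. The cohomology modules of $\ms$ form a graded local system $\ms(\cG)$ on $\hat L^\et$.

\begin{dfn}\label{quant}
A \emph{quantization} of $L$ over $A$ is such an object $\cG$, with $\ms(\cG)$ concentrated in degree zero, together with an isomorphism $\iota:\ms(\cG)\to Q$. We call $L$ \emph{quantizable at $z$} if a neighbourhood of $z$ in $L$ has a quantization.

If $\pi$ is finite, a \emph{generating sheaf} is a $\C$-constructible complex $G$ on $W\times\C$ with $\dMS(G)\subset\hat L$, together with such an $\iota$.
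\end{dfn}

Two observations will be used repeatedly. First, it suffices to give $\iota$ outside a nowhere dense analytic subset of $L^\et$, since an isomorphism of local systems extends uniquely across such a subset. Second, for a generating sheaf and generic $x=\pi(z)$, the stalk of $\ms(G)[n]$ at $(z,\lambda)$ is the vanishing cohomology of $\lambda(u-f(z))$ on $G|_{\{x\}\times\C}$.

\begin{lem}\label{inv}
For two Darboux charts near $z\in L$, there is an equivalence of the stacks $\msh$ near $\{z\}\times\C^*$ which matches quantizations. Hence quantizability at $z$ is independent of the chart, and it holds at all smooth points.
\end{lem}

\begin{proof}
By passing through a third, generic chart, we may assume that the fibres of the two charts $(x,\xi)$, $(x',\xi')$ are transverse. Then $\xi'dx'-\xi dx=d\psi(x',x)$ with $\det\psi_{xx'}\ne0$, and $f'=f+\psi$. The kernel $A_{\{u'=u+\psi\}}[n]$ gives an equivalence by (S4), taking $\hat L$ to its counterpart in the second chart.

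Consider a point which is \'etale for both projections. The transform of $A_{\{u=f\}}$ is the direct image of $A[n]$ under $(x',x)\mapsto(x',f(x)+\psi(x',x))$. The function $x\mapsto f+\psi$ has a nondegenerate critical point, with Hessian determinant $J$ say. The vanishing cohomology of $\lambda(f+\psi)$ has rank one and lies in degree $n$. It is generated by an oriented thimble, so it is the sign system of the square roots of $\lambda^nJ$.

Differentiating $\partial_x(f+\psi)=0$ along $L$ gives
$$J=\pm\det\psi_{xx'}\cdot\det(\partial x'/\partial x|_L).$$
So $Q$ is transformed into $Q'$, twisted by the sign system of the square roots of $\lambda^n$. The latter is defined on a whole neighbourhood of $\{z\}\times\C^*$, and we remove it by twisting the equivalence.

A smooth point is \'etale in some chart, and there $A_{\{u=f\}}[n]\otimes Q$ is a quantization.
\end{proof}

\subsection{Filtered local systems}\label{filt}

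We use a version with parameters of the Stokes filtrations of Deligne and Malgrange \cite{Mal}. Put $B=W\times S^1$, with points $w=(x,\zeta)$. Let $q:B\times\R\to B$ be the projection, and let $(t;\tau)$ be coordinates on $T^*\R$.

\begin{dfn}
A \emph{filtered local system} on an open subset of $B$ is a local system $V$ of free $A$-modules of finite rank, with a subsheaf $V^>\subset q^{-1}V$, such that for each $w$
$$V^>|_{\{w\}\times\R}=\textstyle\bigoplus_iA_{(-\infty,t_i)}\,e_i$$
for some basis $e_i$ of $V_w$ and some $t_i\in\R$. The \emph{level} of $v=\sum v_ie_i\neq0$ is $\nu_w(v)=\min\{t_i:v_i\ne0\}$. Put $F_V=q^{-1}V/V^>$.

For a continuous function $a$, let $V^{>a}\subset V$ be the restriction of $V^>$ to the graph of $a$. We filter $\cHom(V,V')$ by giving $e_i\mapsto e'_j$ the level $t'_j-t_i$.
\end{dfn}

Assume $\pi:L\to W$ is finite. Let $(Z,g,\eta)$ be either $(L,f,\xi)$, or $L\times_WL$ with $g=f(z')-f(z)$ and $\eta=\xi(z')-\xi(z)$. On $Z\times S^1$ put
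$$h=\Re(\zeta g),\qquad\theta=\Re(\zeta\eta+g\,d\zeta),$$
so that $dh=\theta$ along arcs. Let $\check Z\subset T^*(B\times\R)$ consist of the covectors $\tau(dt-\theta)$, $\tau>0$, at the points $(\pi,\zeta,h)$. These points form the \emph{front}. We say $V$ has \emph{type $Z$} if $\dMS(F_V)\subset\check Z$.

Let $p:B\times\R\times\C\to W\times\C$ be the projection, and define the Radon transform
$$\mathcal R(F)=Rp_!\bigl(F\otimes A_{\{t\le\Re\zeta u\}}\bigr)[n+1].$$
Its kernel satisfies (S4) for a contact transformation $\{\tau>0\}\cong\{\lambda\ne0\}$ with $\lambda=\tau\zeta$, which takes $\check L$ to $\hat L$. Modulo a constant sheaf, $\mathcal R$ takes $A_{\{t\ge\Re\zeta f\}}$ to $A_{\{u=f\}}[n]$.

Suppose $F$ is defined on all of $B\times\R$, vanishes for $t\ll0$, and has $\dMS(F)\subset\check L$. Then $p$ is proper on the support. A nonzero covector $\tau(dt-\theta)+\tau'(d\Re\zeta u-dt)$ in the microsupport of the tensor product kills the fibres of $p$ only if $\tau=\tau'$ and $u=f(z)$. Hence
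\begin{equation}\label{radon}
\dMS(\mathcal RF)\subset\hat L.
\end{equation}

Let $\cG$ be a quantization. A \emph{lift} of $\cG$ over an open set $O\subset B$ is a filtered local system $V$ of type $L$ on $O$, with an isomorphism in $\msh$ between $F_V$ and $\mathcal R^{-1}\cG$ over $O$.

\begin{prop}\label{gerbe}
\begin{itemize}
\item[\rm(a)] Lifts exist locally and are locally isomorphic, so they form a gerbe $\fL$ on $B$. The automorphism sheaf of a lift $V$ is $1+E^{>0}$, where $E=\cHom(V,V)$.
\item[\rm(b)] $E$ is a filtered local system of type $L\times_WL$.
\item[\rm(c)] If $\pi^{-1}(x)$ is one point, then $\cG$ comes from a generating sheaf over a neighbourhood of $x$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For existence near $w=(x,\zeta)$ we may assume that $\pi^{-1}(x)$ is one point, by taking direct sums. By (S3), $\mathcal R^{-1}\cG$ is represented by a complex $F'$ on a box $O\times I$ with $\dMS(F')\subset\check L$. Shrink $O$ so that the front stays away from the ends of $I$.

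Since $\tau>0$ on $\check L$, the vertical lines are non-characteristic and $Rq_!(F'_{O\times[t_1,t_2)})=0$ for all $t_1<t_2$. So $F'\to q^!Rq_!F'$ is a map to a constant complex, and it is an isomorphism below the front. Its fibre $F$ vanishes below the front and still represents $\mathcal R^{-1}\cG$. Extend $F$ to $O\times\R$, constantly beyond the ends of $I$.

The fibre of $F_{(w,t_2)}\to F_{(w,t_1)}$ is the stalk of $Rq_!(F_{O\times(t_1,t_2]})$. It is locally constant in $w$ as long as $t_1,t_2$ avoid the front. For generic $w$ it is an iterated extension of stalks of $Q$. So it is always a free module in degree zero. It follows that $F=F_V$, where $V$ is the value of $F$ above the front.

Now let $V,V'$ be lifts, and apply $Rq_*$ to Sato's triangle for $F_V,F_{V'}$. On $\{w\}\times\R$ we have
$$D'F_V\otimes F_{V'}=\textstyle\bigoplus_{i,j}A_{(t_i,\infty)\cap[t'_j,\infty)}.$$
A summand has cohomology $A$ in degree zero if $t'_j>t_i$, and is acyclic otherwise. So $Rq_*(D'F_V\otimes F_{V'})=\cHom(V,V')^{>0}$. As $\check L/\R_{>0}$ is finite over $B$, we obtain an exact sequence
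$$0\to\cHom(V,V')^{>0}\to q_*\cHom(F_V,F_{V'})\to(q\dot\pi)_*H^0\mhom(F_V,F_{V'})\to0.$$
The middle term is the sheaf of filtered maps. The stalks of $E^{>0}$ are nilpotent ideals, so a filtered map lifting an isomorphism is an isomorphism. This proves (a).

(b) The same computation shows that $E^>$, as a sheaf in the variables $(w,c)$, is the direct image along $t$ of $D'F_V(w,t)\otimes F_V(w,t+c)$. This sheaf is zero for $t\ll0$ and locally constant for $t\gg0$, so the estimate for proper maps applies. Its microsupport consists of covectors $-\tau(dt-\theta)+\tau'(dt+dc-\theta')$. Those with no $dt$ component are $\tau(dc-(\theta'-\theta))$, as required.

(c) On $\{x\}\times S^1$ we have $E^{>0}=0$, so $\fL$ has an object over this compact set. The object extends to a neighbourhood. Now use \eqref{radon} and (S5).
\end{proof}

\subsection{Uniqueness and products}

\begin{lem}\label{uniq}
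\begin{itemize}
\item[\rm(a)] Between two quantizations of $L$ there is a unique isomorphism compatible with $\iota$. In particular, local quantizations glue.
\item[\rm(b)] Suppose they are given near $z$ by generating sheaves $G,G'$, possibly of different neighbourhoods of $z$. Then near $\{z\}\times\C^*$ this isomorphism is induced by morphisms of complexes $G\to G''\leftarrow G'$, defined near $(\pi(z),f(z))$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The claim is local. By Lemma \ref{inv} and Proposition \ref{gerbe}(c), we may assume that we have generating sheaves $G,G'$. By (S5) their perverse cohomology sheaves in nonzero degrees are locally constant, so we may take $G,G'$ perverse.

Over $\hat L^\et$ the sheaf $H^0\mhom(G,G')$ is $\cHom(\ms(G),\ms(G'))$, and it has the section $\iota'^{-1}\iota$. Over $L^\reg\times\C^*$ it is a local system, so the section extends uniquely there. By (S5), $\mhom(G,G')$ lies in degrees $\ge0$ on $\hat L$, and its local cohomology along a subset of codimension $\ge2$ lies in degrees $\ge2$. So the section extends uniquely to $\hat L$. By symmetry it is invertible.

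(b) Let $G''$ be the cone of the map to $G'$ from the constant complex with the same stalk at $y=(\pi(z),f(z))$. Then $G''_y=0$, so (S2) identifies $R\cHom(G,G'')_y$ with the cohomology of $\mhom(G,G')$ on the punctured cotangent fibre. Its support there is a finite disjoint union of $\C^*$-orbits. Take the class given by (a) on $\{z\}\times\C^*$ and by zero on the other orbits.
\end{proof}

\begin{lem}\label{prod}
If $L_i$ is quantizable at $z_i$ for $i=1,2$, then $L_1\times L_2$ is quantizable at $(z_1,z_2)$. Quantizability is unchanged when $\omega$ is replaced by $-\omega$.
\end{lem}

\begin{proof}
Take generating sheaves $G_i$ with $|f_i|<1$. Push forward $(G_1\boxtimes G_2)_{\{|u_1|\le5\}}$ under $u=u_1+u_2$, and restrict to $|u|<3$. Both factors are locally constant near $|u_1|=5$. So the microsupport lies, off the zero section, in the set $\hat L$ of $L=L_1\times L_2$. Over generic points of the base, the Thom--Sebastiani theorem identifies $\ms$ with $Q_1\boxtimes Q_2$. For the last claim, replace $u$ by $-u$.
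\end{proof}

\section{Constructing canonical perverse sheaves on singular Lagrangian intersections}\label{s2}

We work in $(S\times S,-\omega\oplus\omega)$ with the Lagrangians $\Lambda=L\times M$ and $N=\Delta_S$. Then $X=N\cap\Lambda$ and $N$ is smooth. We orient $N$ using the trivialization $\omega^n$ of $K_S$.

A \emph{chart} at $x\in X$ is a germ of symplectomorphism $\Theta:S\times S\to T^*N$, equal to the identity on $N$, such that $x$ is isolated in its fibre of $\pi:\Lambda\to N$. We normalize the primitive $f$ to vanish on $X$. A chart at $x$ is also a chart at all nearby points of $X$.

\begin{thm}\label{main}
Suppose $L$ and $M$ are quantizable over $A$ at every point of $X$. Then there are $P^\bullet_{L,M}\in\Perv(X;A)$ and isomorphisms $\Sigma_{L,M}:P^\bullet_{L,M}\to\bD_X(P^\bullet_{L,M})$ and $\rT_{L,M}:P^\bullet_{L,M}\to P^\bullet_{L,M}$, determined up to canonical isomorphism by the following property.
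\begin{itemize}
\item[\rm(a)] For every chart, and every generating sheaf $G$ of $\Lambda$ in that chart, there is an isomorphism $P^\bullet_{L,M}\cong\phi_uG$. It matches $\Sigma_{L,M},\rT_{L,M}$ with the duality and monodromy of \S\ref{s21}. These isomorphisms are compatible with the identifications of \S\ref{s21} and with the parallel transport of \S\ref{s22}.
\end{itemize}
Moreover:
\begin{itemize}
\item[\rm(b)] On $L^\reg\cap M^\reg$ these data are isomorphic to those of \cite[Thm.~2.1]{Bu}.
\item[\rm(c)] As a sheaf on $N$, $P^\bullet_{L,M}$ has characteristic cycle the normal cone $[C_X\Lambda]\subset T^*N$. If $X$ is compact then $\chi(X,P^\bullet_{L,M})=L\cdot M$.
\end{itemize}
\end{thm}

The proof occupies \S\S\ref{s21}--\ref{s24}. For $A=\C$, the Riemann--Hilbert correspondence gives the same statement for $\mathcal D$-modules.

\subsection{The perverse sheaf of a chart}\label{s21}

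Let $\Theta$ be a chart at $x$. By Lemmas \ref{inv}, \ref{prod} and Proposition \ref{gerbe}(c), every sufficiently small neighbourhood of $x$ in $\Lambda$ that is finite over an open set $U\subset N$ has a generating sheaf $G$. Put
$$P_\Theta=\phi_uG.$$
This is supported on $X$ by (S6). It is perverse, because ${}^pH^i(G)$ is locally constant for $i\ne0$ and so is killed by $\phi_u$.

By (S6), taking the germ of $\phi_u$ at $x$ defines a functor on $D^b(U\times\C;(x,0;du))$. So Lemma \ref{uniq} canonically identifies the sheaves obtained from different generating sheaves. These identifications are transitive and compatible with passage to nearby points. They commute with monodromy, because they come from morphisms of complexes.

The dual $\bD G$ is again a generating sheaf. Indeed $\ms(\bD G)$ is the dual of $\ms(G)$ at the opposite covector, and $Q$ is self-dual and independent of $\lambda$. We obtain
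$$\Sigma_\Theta:\phi_uG\cong\phi_u\bD G\cong\bD\phi_uG.$$
By uniqueness, the dual of a diagram $G\to G''\leftarrow G'$ as in Lemma \ref{uniq}(b) induces the canonical isomorphism between $\bD G'$ and $\bD G$. Hence $\Sigma_\Theta$ is independent of $G$.

\subsection{Comparing the perverse sheaves of different charts}\label{s22}

Fix one identification with $T^*N$ near the point $x\in X$, and write $(y,\xi)$ for Darboux coordinates centred at $x$. Germs of symplectomorphisms fixing $N$ pointwise correspond bijectively to holomorphic germs $H(y',\xi)$ in the ideal $(\xi)^2$, by
\begin{equation}\label{genf}
y=y'+\partial_\xi H,\qquad\xi'=\xi+\partial_{y'}H,\qquad f'=f+H-\xi\cdot\partial_\xi H.
\end{equation}
To see this, note that $(y',\xi)$ are coordinates on the graph, and that $(y-y')d\xi+(\xi'-\xi)dy'$ is a closed form vanishing at the points of $N$.

A \emph{family} over a complex manifold $\Pi$ is such a germ $H_s$ depending holomorphically on $s\in\Pi$. Let $\Pi^\circ\subset\Pi$ be the set where $H_s$ gives a chart $\Theta_s$. Its complement is analytic, by semicontinuity of fibre dimension.

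Let $\sigma$ be dual to $s$. Adding the equations $s'=s$ and $\sigma'=\sigma+\partial_sH$ to \eqref{genf} gives a chart for the pair $(N\times\Pi,\Lambda\times\Pi)$ at each $(x,s)$ with $s\in\Pi^\circ$. It is the unique lift of the $\Theta_s$ fixing $N\times\Pi$, so it does not depend on the coordinates. As $\Lambda\times\Pi$ is quantizable by Lemma \ref{prod}, \S\ref{s21} gives a perverse sheaf $P_\Pi$ near $\{x\}\times\Pi^\circ$.

\begin{lem}\label{fam}
Locally, $P_\Pi$ is a pullback from $X$. If $\Pi'\subset\Pi$ is a submanifold of codimension $k$, then $P_\Pi|_{\Pi'}[-k]\cong P_{\Pi'}$ canonically. This isomorphism respects monodromy, and it respects duality up to a sign depending only on dimensions.
\end{lem}

\begin{proof}
On $\Lambda\times\Pi$ we have $\sigma'=\partial_sH\in(\xi')^2$. So for any $\kappa>0$, a generating sheaf $G$ of a small enough neighbourhood of a given point of $X\times\Pi^\circ$ satisfies
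\begin{equation}\label{cone}
\MS(G)\subset\{|\sigma'|\le\kappa|\xi'|\}.
\end{equation}
This closed condition does not involve the $du$ component. By \cite[Cors.~6.4.4, 6.4.5]{KS}, it also holds for $R\Gamma_{\{\Re u\ge0\}}G$ and for $\phi_uG$. As $\kappa$ is arbitrary, $\MS(P_\Pi)\subset\{\sigma'=0\}$. The first claim follows by \cite[Prop.~5.4.5]{KS}.

By \eqref{cone}, the inclusion $i$ of $\{s\in\Pi'\}$ is non-characteristic for $G$. So $i^{-1}G[-k]$ has the microsupport required of a generating sheaf for the restricted family. It inherits $\iota$, since $\ms$ is computed on generic lines in the $u$ direction.

The map $i$ is also non-characteristic for $R\Gamma_{\{\Re u\ge0\}}G$, so $i^{-1}\cong i^![2k]$ on both complexes. Since $i^!$ commutes with local cohomology, the base change morphism $i^{-1}\phi_uG\to\phi_ui^{-1}G$ is an isomorphism. The compatibilities follow from (S6) by adjunction.
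\end{proof}

Thus a path in $\Pi^\circ$ from $s_0$ to $s_1$ gives a \emph{parallel transport} $P_{\Theta_{s_0}}\to P_{\Theta_{s_1}}$ near $x$. It depends only on the homotopy class of the path, and it commutes with monodromy and duality. It may be computed in any subfamily containing the path. For a constant family it is the identity, since $G$ can then be taken to be a pullback.

Let $\mathcal P$ be the space of polynomials in $\xi$ with terms of degrees $2$ and $3$ only.

\begin{lem}\label{codim}
For any family $H_s$, the family $H_s+q(\xi)$ over $\Pi\times\mathcal P$ consists of charts outside an analytic subset of codimension at least two.
\end{lem}

\begin{proof}
Put $H=H_s+q$. If $H$ is not a chart, then $\Lambda\cap\{y'=0\}$ contains a curve through the origin. On this curve $df'=\xi'dy'=0$, so $f'=0$. By \eqref{genf}, its points $z\ne0$ satisfy
$$\xi\ne0,\qquad\partial_\xi H(0,\xi)=y,\qquad H(0,\xi)=\xi\cdot y-f(z).$$
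For $\xi\ne0$ the map $q\mapsto(q(\xi),dq(\xi))$ is onto. So these equations impose $\dim\Lambda+1$ independent conditions on $q$. The triples $(z,s,q)$ satisfying them therefore form a variety of dimension $\dim(\Pi\times\mathcal P)-1$. Its fibre over each bad parameter has positive dimension, which proves the claim.
\end{proof}

\begin{prop}\label{holo}
Let $\gamma_1,\dots,\gamma_l$ be paths of charts in families $H_j$ over $\Pi_j$. Suppose each ends at the chart where the next begins, and $\gamma_l$ ends at the chart $H_0$ where $\gamma_1$ begins. Then the composite of the parallel transports is the identity.
\end{prop}

\begin{proof}
Consider the family $c_0H_0+\sum_jc_jH_j(s_j)+q$ over
$$\Pi=\textstyle\prod_j\Pi_j\times\{c\in\C^{l+1}:\sum c_j=1\}\times\mathcal P.$$
We define a loop in $\Pi^\circ$ with $q=0$. Start with $c$ equal to the basis vector $e_0$, and each $s_j$ at the beginning of $\gamma_j$. Move $c$ linearly to $e_1$, run $s_1$ along $\gamma_1$, move $c$ to $e_2$, run $s_2$ along $\gamma_2$, and so on. Finally move $c$ back to $e_0$ and run all the $\gamma_j$ backwards.

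Apart from the forward paths $\gamma_j$, every segment lies in a submanifold on which the family is constant. So transport around this loop is the given composite. The loop is contractible in $\Pi$. By Lemma \ref{codim} it is contractible in $\Pi^\circ$.
\end{proof}

\subsection{Descent}\label{s23}

Two charts $\Theta,\Theta'$ at $x$ lie in the family $(1-s)H+sH'$ over $\C$. Its bad set is discrete, so they are joined by a path of charts. Transport along this path gives an isomorphism $\delta_{\Theta,\Theta'}:P_\Theta\to P_{\Theta'}$ near $x$. By Proposition \ref{holo}, it is independent of the family and the path, and
$$\delta_{\Theta',\Theta''}\circ\delta_{\Theta,\Theta'}=\delta_{\Theta,\Theta''}.$$
By compactness, the same path consists of charts at all points of $X$ near $x$, and it computes $\delta_{\Theta,\Theta'}$ there too. So the germs $\delta_{\Theta,\Theta'}$ define an isomorphism on the whole overlap of two charts.

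Perverse sheaves form a stack \cite[Thm.~10.2.9]{KS}. Hence the $P_\Theta$ glue to a perverse sheaf $P^\bullet_{L,M}$, unique up to canonical isomorphism. Duality and monodromy commute with transport, so they glue to $\Sigma_{L,M}$ and $\rT_{L,M}$. This proves Theorem \ref{main}(a).

\subsection{The smooth locus and the characteristic cycle}\label{s24}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $L,M$ are smooth. By \cite[\S3]{Bu}, $X$ is an oriented d-critical locus, and Bussi's sheaf is the one attached to it by \cite[Thm.~6.9]{BBDJS}. The pair $(N,\Lambda)$ gives the same oriented d-critical locus up to isomorphism, since the $LM$-charts of \cite{Bu} are by definition charts for $L\times M$ and $\Delta_S$.

That sheaf has the following description. A chart whose fibres are transverse to $\Lambda$ identifies it with $\PV^\bullet_{U,f}\otimes Q$, compatibly with duality and monodromy. Suppose two such charts are related by a biholomorphism $\Psi$ which is the identity on $X$ and satisfies $f'\circ\Psi=f$. Then the transition map is $\PV_\Psi$, tensored with the isomorphism $Q\to Q'$ induced by $\det d\Psi$.

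In a transverse chart, $G=A_{\{u=f\}}[2n]\otimes Q$ is a generating sheaf. So $P_\Theta=\PV^\bullet_{U,f}\otimes Q$ as well, with the same duality and monodromy. It remains to compare transition maps. Two transverse charts are joined by a path of transverse charts in a one-parameter family, so it suffices to treat such a family $f_s$ for small $s$.

We have $\partial_sf_s=\sigma'\in I_X^2$, where $I_X=(\partial_{y'}f_s)$ is the ideal of $X$ in $N$. So $\partial_sf_s=-v_s(f_s)$ for a holomorphic family of vector fields $v_s$ with coefficients in $I_X$. Its flow $\Psi_s$ is the identity on $X$ and satisfies $f_s\circ\Psi_s=f_0$. It therefore trivializes $P_\Pi$, and transport is $\PV_{\Psi_s}$ tensored with the continuous transport of $Q$. The isomorphism induced by $\det d\Psi_s$ is continuous in $s$ and is the identity at $s=0$, so it equals that transport. The transition maps agree.
\end{proof}

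\begin{proof}[Proof of Theorem \ref{main}(c)]
In a chart, $\CC(G)=[\hat\Lambda]$ off the zero section. The points of $c\cdot(\hat\Lambda-du)$ are
$$\bigl(\pi(z),f(z);\,-c\lambda\xi(z),\,c(\lambda-1)\bigr).$$
Put $\lambda=1+\beta/c$ and use $f|_X=0$. The limit cycle is then $\lim_{c\to\infty}[c\Lambda]\times[T^*_0\C]$. The first factor is $[C_X\Lambda]$, so (S6) gives the characteristic cycle. For compact $X$, the intersection number of this cone with the zero section is $\Lambda\cdot N=L\cdot M$. The index formula in (S6) finishes the proof.
\end{proof}

\section{The obstruction in codimension two}\label{s3}

\begin{thm}\label{obstr}
To each irreducible component $Y$ of $L^\sing$ of codimension two in $L$ one can attach a unique integer $o(Y)\ge0$, zero or square-free, with the following property. Let $A$ be $\Z$ or any field, and let $z\in L$. Then $L$ is quantizable at $z$ over $A$ if and only if $o(Y)=0$ in $A$ for all $Y$ containing $z$.
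\end{thm}

Define $o(L)$ to be the greatest common divisor of the $o(Y)$, and zero if there is no such $Y$. Theorems \ref{main} and \ref{obstr} then give the first theorem of the introduction. We prove Theorem \ref{obstr} in \S\S\ref{s31}--\ref{s33}.

In \S\S\ref{s31}--\ref{s32}, $W$ is a neighbourhood of the origin in $\C^{n-d}\times\C^d$, with coordinates $(y,x)$ and $d\ge2$. The map $\pi:L\to W$ is finite, $\pi^{-1}(0)=\{z\}$, and $Z=L\times_WL$. We use the notation of \S\ref{filt}.

\subsection{A Morse lemma}\label{s31}

\begin{lem}\label{morse}
Let $E$ be a filtered local system of type $Z$ on an open set $O\subset B$. Let $a$ and $\chi\ge0$ be smooth functions, with $\chi$ compactly supported in $O$. Put $a_s=a+s\chi$.
\begin{itemize}
\item[\rm(a)] Let $C\subset O$ be a closed submanifold with corners. Suppose that for all $w$ and all $s\in[0,1]$, the covector $dt-da_s$ at $(w,a_s(w))$ is not in $\MS((F_E)_{C\times\R})$. Then $R\Gamma(C,E^{>a_0}/E^{>a_1})=0$.
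\item[\rm(b)] Let $C\subset O$ be a slice on which $y$ and $\zeta$ are constant. If $a_0,a_1$ are strictly plurisubharmonic on $C$, then $H^i(C,E^{>a_0}/E^{>a_1})=0$ for $i<d$.
\end{itemize}
\end{lem}

\begin{proof}
In case (a) put $F=(F_E)_{C\times\R}$. In case (b) let $F$ be the restriction of $F_E$ to the manifold $C\times\R$, which is non-characteristic. Pull $F$ back by $(w,s)\mapsto(w,a_s(w))$, cut it off to a compact neighbourhood of $\operatorname{supp}\chi$, and push it forward to the $s$-line. Call the result $\mathcal F$. Its stalk at $s$ is the cohomology of $E/E^{>a_s}$. The complex to be computed is the fibre of the natural map $\mathcal F_1\to\mathcal F_0$.

The covector $dt-\theta$ pulls back to $da_s-\theta+\chi\,ds$, and near the cut the pulled-back sheaf is independent of $s$. So, provided the pullback is non-characteristic, $\mathcal F$ is locally constant except at those $s$ for which $dt-da_s$ lies in $\MS(F)$ somewhere. In case (a), the hypothesis makes the pullback non-characteristic and excludes such $s$. This proves (a).

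For (b), let $\mathcal J\subset J^1C$ be the set of jets $(\pi,h,\theta)$ coming from $Z$. It is subanalytic and finite over $C$, so it has dimension at most $2d$, while $\dim J^1C=4d+1$. Outside a subset of dimension less than $2d$, it is locally the $1$-jet of a pluriharmonic function $h$ whose graph meets no other sheet of the front. Call these points good.

Add a generic affine function to $a$. By Sard's theorem, $j^1a_0$ and $j^1a_1$ then miss $\mathcal J$, and the map $(w,s)\mapsto j^1a_s(w)$ meets $\mathcal J$ transversally and only at good points. At an intersection $(w,s)$, transversality means that $\chi(w)>0$ and that $w$ is a nondegenerate critical point of $h-a_s$. In particular the pullback is non-characteristic, and there are finitely many intersections with $s\in[0,1]$.

Near each of them, $F$ is an extension of a constant sheaf by a sum of copies of $A_{\{t\ge h\}}$. The local contribution to the fibre of $\mathcal F_1\to\mathcal F_0$ is therefore the ordinary Morse group of $(h-a_0)/\chi$. It lies in degree equal to the index of $h-a_s$. The function $h-a_s$ has negative definite Levi form. So a subspace on which its Hessian is non-negative contains no complex line, and has real dimension at most $d$. Hence the index is at least $d$. This proves (b) for the perturbed function.

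Finally, choose the generic affine functions $\ell_k$ decreasing to zero on $\operatorname{supp}\chi$. Then $E^{>a_0}/E^{>a_1}$ is the direct limit of the sheaves $E^{>a_0+\ell_k}/E^{>a_1+\ell_k}$. Cohomology on a compact set commutes with direct limits.
\end{proof}

\subsection{Lifting around a singular stratum}\label{s32}

\begin{prop}\label{local}
\begin{itemize}
\item[\rm(a)] Let $d\ge3$. If $L$ is quantizable over $A$ at all points over $\{x\ne0\}$, then it is quantizable at $z$.
\item[\rm(b)] Let $d=2$ and let $L$ be smooth over $\{x\ne0\}$. Then there is an integer $o\ge0$, zero or square-free, such that the following holds for every $A$. If $L$ is quantizable everywhere, then $o=0$ in $A$. If $o=0$ in $A$, then $L$ is quantizable at $z$.
\end{itemize}
\end{prop}

\begin{proof}
In both cases, Lemmas \ref{inv} and \ref{uniq} give a quantization over $\{x\ne0\}$. Let $\fL$ be its gerbe of lifts. For a continuous function $a\ge0$, let $\fL_a$ be the gerbe obtained by dividing the sheaves of isomorphisms by the normal subgroups $1+E^{>a}$. Thus $\fL_0$ is trivial, and $\fL_a=\fL$ wherever $a$ exceeds all levels of $E$.

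\medskip\noindent\emph{Step 1: choice of thresholds.} Fix a small $R$, and for $0\le r<R$ put
$$C_r=\{|y|\le R,\ r\le|x|\le R\}\times S^1\subset B.$$
This is a compact manifold with corners. We call its strata \emph{faces}, including the interior.

A \emph{critical value} of a face is a value of $h$ at a point of $Z\times S^1$ over that face where $\theta$ vanishes on its tangent space. Such points form a relatively compact subanalytic set, and $h$ is constant along arcs in it. So each face has finitely many critical values.

Choose $c>0$ smaller than all positive critical values of the faces of $C_0$. Choose radii $r_j\downarrow0$. Choose $\delta_j\in(0,c)$ smaller than all positive critical values of the faces of $C_{r_j}$ contained in $\{|x|=r_j\}$. Put
$$\ep_j=c+\alpha_j\bigl(\log(|x|/R)+|x|^2-R^2\bigr),$$
with $\alpha_j>0$ chosen so that $\ep_j=\delta_j$ on $|x|=r_j$. Then $\alpha_j\to0$, and we may assume that the $\alpha_j$ decrease. The $\ep_j$ are strictly plurisubharmonic in $x$, and they increase to $c$ on $0<|x|\le R$. None of these choices depends on $A$.

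In Steps 2 and 3, $(C,\ep)$ is one of the pairs $(C_{r_j},\ep_j)$. If $L$ is quantizable everywhere, $\fL$ is defined on all of $B$, and we also allow $(C,\ep)=(C_0,c)$.

\medskip\noindent\emph{Step 2: the obstruction groups.} Let $0<s<s'\le\min(2s,1)$, and let $\ell$ be an object of $\fL_{s\ep}(C)$. We have $E^{>a}\cdot E^{>b}\subset E^{>a+b}$. So the liftings of $\ell$ to $\fL_{s'\ep}$ form a gerbe banded by an abelian sheaf $\cE$ on $C$. It equals $E^{>s\ep}/E^{>s'\ep}$ wherever $\ell$ is represented by a lift $V$.

The obstruction to lifting $\ell$ globally lies in $H^2(C,\cE)$. When it vanishes, the isomorphism classes of liftings form a torsor under $H^1(C,\cE)$, and their automorphism groups are $H^0(C,\cE)$ \cite{Gi}. We claim that
\begin{equation}\label{van}
H^i(C,\cE)=0\quad\text{for }i<d,\qquad\text{and for all $i$ if }(C,\ep)=(C_0,c).
\end{equation}

Let $w$ lie on a face contained in $|x|=r_j$ or $|x|=R$, and let $\rho\in[s,s']$. The function $\ep$ is constant on that face, and $\MS(A_C)$ is conormal to the faces. If $dt-\rho\,d\ep$ at $(w,\rho\ep(w))$ belonged to $\check Z+\MS(A_{C\times\R})$, then $\rho\ep(w)$ would be a critical value of the face. Step 1 excludes this. By compactness, it remains excluded near these faces, for all functions $C^1$-close to some $\rho\ep$.

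Choose a smooth partition of unity $\chi_1,\dots,\chi_l$ on $C$ such that $\ell$ is represented by a lift near each support. We can arrange that each support either avoids these faces or lies in the neighbourhood just found. Divide $[s,s']$ into short intervals $[\rho,\rho']$. Interpolate between $\rho\ep$ and $\rho'\ep$ by the functions
$$\bigl(\rho+(\rho'-\rho)(\chi_1+\dots+\chi_k)\bigr)\ep,\qquad0\le k\le l.$$
If the intervals are short enough, these functions are $C^2$-close to $\rho\ep$, and hence strictly plurisubharmonic in $x$. They define a finite filtration of $\cE$ whose quotients have the form treated in Lemma \ref{morse}.

The quotients supported near the faces in $|x|=r_j$ or $|x|=R$ are acyclic by Lemma \ref{morse}(a). The others have no cohomology in degrees below $d$, by Lemma \ref{morse}(b) and the Leray spectral sequence of the projection to $(y,\zeta)$. For $(C_0,c)$ the threshold is constant on every face, so Lemma \ref{morse}(a) applies to all quotients. This proves \eqref{van}.

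\medskip\noindent\emph{Step 3: consequences.} The direct limit of the groupoids $\fL_{s\ep}(C)$ as $s\to0$ is $\fL_0(C)$, which is a point. Indeed, objects, morphisms and equalities are given by finite \v Cech data on the compact set $C$, and $E^{>0}=\bigcup_sE^{>s\ep}$. Since $d\ge2$, \eqref{van} shows that all transition functors are fully faithful. Hence each $\fL_{s\ep}(C)$ is either empty or equivalent to a point, and it is nonempty for small $s$. Consider the condition
$$(*_A)\qquad\fL_{\ep_j}(C_{r_j})\ne\emptyset\quad\text{for all }j.$$
If $d\ge3$, it holds by \eqref{van}, since finitely many steps take $s$ up to $1$. If $L$ is quantizable everywhere, then $\fL_c(C_0)\neq\emptyset$ for the same reason. As $\ep_j\le c$, the condition $(*_A)$ holds in that case too.

\medskip\noindent\emph{Step 4: $(*_A)$ implies quantizability at $z$.} Choose a ball $U$ around $0\in W$, of radius less than $R$, over which $|f(z')-f(z'')|<c/2$. Over $U$ we have $\fL_{\ep_j}=\fL$ wherever $\ep_j>c/2$. By uniqueness, the objects in $(*_A)$ are compatible as $j$ increases. So they glue to a lift $V$ on $(U\setminus\{x=0\})\times S^1$. As $d\ge2$, the local system $V$ extends to $U\times S^1$.

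Let $v\ne0$ be a local section of $V$. Off $\{x=0\}$ its level $\nu(v)$ is continuous, because $F_V$ is locally constant away from the front. Its graph lies in the front, whose sheets have slope at most $\kappa=\sup|\theta|$ along arcs. So $\nu(v)$ is $\kappa$-Lipschitz, and it extends across $\{x=0\}$ with the same constant.

Extend $V^>$ as the subsheaf of $q^{-1}V$ generated by the sections $v$ over the sets $\{t<\nu(v)\}$, and let $F$ be the quotient. In local coordinates these sets are stable under the cone $\gamma=\{t\le-\kappa|w|\}$. So $F$ is locally pulled back from the $\gamma$-topology. By \cite[Prop.~5.2.3]{KS}, every covector $\tau dt+\beta$ in $\MS(F)$ satisfies
\begin{equation}\label{lip}
|\beta|\le\kappa\tau.
\end{equation}

Suppose $\dMS(F)$ has a point $p$ outside $\check L$. The set $\dMS(F)\setminus\check L$ is involutive and lies over $\{x=0\}$. So it is invariant under translation of the covector in the $dx$ directions, as long as the translates avoid $\check L$ \cite[Prop.~6.5.2, Thm.~6.5.4]{KS}. The affine space of all such translates of $p$ meets $\check L$ in a finite set, whose complement is connected. So the whole complement lies in $\MS(F)$, contradicting \eqref{lip}.

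Hence $\dMS(F)\subset\check L$. By \eqref{radon}, $\mathcal RF$ is a generating sheaf over $U$. This proves (a).

\medskip\noindent\emph{Step 5: dependence on $A$.} In case (b), the quantization over $\{x\neq0\}$ exists over $\Z$. Lifts and the sheaves $\cE$ have free stalks. So lifts, obstruction classes and the complexes $R\Gamma(C,\cE)$ are compatible with extension of scalars. In particular $(*_\Z)$ implies $(*_A)$ for all $A$. An obstruction class vanishes after a field extension only if it was zero. With the uniqueness in Step 3, this shows that for fields, $(*_A)$ depends only on the characteristic.

Suppose $(*_\Z)$ fails. Then for some $j,s,s'$, the unique object of $\fL_{s\ep_j}(C_{r_j})$ has a nonzero obstruction class $e\in H^2(C_{r_j},\cE)$. This group is finitely generated, since $\cE$ is constructible. It is torsion-free, since $H^1(C_{r_j},\cE\otimes\F_p)=0$ for all $p$ by \eqref{van}. For a field $A$, the map
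$$H^2(C_{r_j},\cE)\otimes A\to H^2(C_{r_j},\cE\otimes A)$$
is injective. So $(*_A)$ fails unless the characteristic of $A$ is one of the finitely many primes dividing $e$.

Put $o=0$ if $(*_\Z)$ holds. Otherwise let $o$ be the product of the primes $p$ for which $(*_{\F_p})$ holds. Then $(*_A)$ is equivalent to $o=0$ in $A$, and (b) follows from Steps 3 and 4.
\end{proof}

\subsection{Proof of Theorem \ref{obstr}}\label{s33}

Let $\Ob_A\subset L^\sing$ be the closed set of points at which $L$ is not quantizable over $A$.

\begin{lem}\label{constr}
$\Ob_A$ is analytic.
\end{lem}

\begin{proof}
Work in a finite chart, and let $\rho=(\pi,f):L\to W\times\C$. Choose a complex Whitney stratification of $W\times\C$ such that $\rho$ is a covering over each stratum of $\rho(L)$. We also require that over the $n$-dimensional strata of $\rho(L)$ it is an isomorphism from an open subset of $L^\et$. Since $\Ob_A$ is closed, it suffices to show that quantizability is locally constant on the preimage of each stratum.

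Fix $z\in L$, and let $\Gamma$ be the stratum through $\rho(z)$. Let $O$ be a small neighbourhood of $\rho(z)$ which is the product of a ball in $\Gamma$ and a stratified cone. Replace $L$ by the component of $\rho^{-1}(O)$ through $z$. Then $\rho$ is bijective over $\Gamma\cap O$.

Suppose $L$ is quantizable at a point $z'$ over $\Gamma$. Restrict a generating sheaf to a small conical neighbourhood $O'$ of $\rho(z')$. Its microsupport is conormal to the strata, so it is constructible for our stratification. The inclusion $O'\subset O$ is a stratified homotopy equivalence. So the sheaf extends to a complex $G$ on $O$, constructible for the same stratification.

Normal Morse data are locally constant along strata \cite{GM}, and every component of a stratum of $O$ meets $O'$. Hence $\dMS(G)\subset\hat L$. Over the $n$-dimensional strata, $\iota$ is an isomorphism of local systems, so it too extends from $O'$ to $O$. Thus $L$ is quantizable at all points over $O$.
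\end{proof}

Suppose $\Ob_A$ has a component of codimension at least three. Take a finite chart around a point which lies on no other component, so that $\pi(\Ob_A)$ has codimension at least three. Choose a point of $\Ob_A$ above a smooth point of $\pi(\Ob_A)$. After shrinking, Proposition \ref{local}(a) applies there and gives a contradiction. So $\Ob_A$ is a union of codimension two components of $L^\sing$.

Let $Y$ be any such component. In a finite chart, choose a general point $z\in Y$. Then $z$ lies on no other component of $L^\sing$, and $\pi$ embeds $Y$ as a submanifold near $z$. Shrink $L$ to a neighbourhood of $z$ as in Proposition \ref{local}(b), and let $o(Y)$ be the integer given there. For every $A$, the following are equivalent by the last paragraph: $Y\not\subset\Ob_A$; $L$ is quantizable at $z$; $L$ is quantizable on this whole neighbourhood. By Proposition \ref{local}(b), they hold exactly when $o(Y)=0$ in $A$. This property determines $o(Y)$, and Theorem \ref{obstr} follows.\qed

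\subsection{The obstruction cannot be removed}\label{s34}

Let $m\ge3$ be odd. Let $M$ be the total space of $\mathcal O(2m-4)$ on $\PP^1$, with tautological section $y$. Choose $p\in H^0(\PP^1,\mathcal O(2m))$ with simple zeros. Then $f=y^m/p^{m-2}$ is a meromorphic function on $M$. In $S=T^*M$, regard $M$ as the zero section, and let $L$ be the closure of the graph of $df$.

Near a zero of $p$ we may write $f=y^m/x^{m-2}$. There $L$ is parametrized by $(a,b)\in\C^2/\mu_m$, through
\begin{equation}\label{param}
(x,y;\xi,\eta)=\bigl(a^m,\ a^{m-1}b;\ -(m-2)b^m,\ m\,ab^{m-1}\bigr).
\end{equation}
It is a graph over $(x,y)$ where $a\ne0$, and over $(\xi,\eta)$ where $b\ne0$. So $L$ has $2m$ isolated singular points. For $m=3$ they are cones over the twisted cubic, and $L$ is normal. The intersection $X$ is supported on the curve $\{y=0\}=\PP^1$, which contains the singular points.

The bundle $K_M$ is the pullback of $\mathcal O(2-2m)$, so it has a square root. On $L^\reg$, the Jacobian of $\pi$ vanishes to order $2m-2$ along the divisor $D$ given locally by $a=0$, and nowhere else. We orient $L$ by $\pi^*K_M^{1/2}((m-1)D)$. Then $Q$ is trivial.

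\begin{thm}\label{examples}
Let $A$ be a field. Bussi's sheaf on $L^\reg\cap M$ extends to a perverse sheaf on $X$ with Euler characteristic $L\cdot M$ if and only if $m=3$ and $A$ has characteristic $3$. We have $o(L)=3$ for $m=3$, and $o(L)=1$ for $m\ge5$.
\end{thm}

\begin{proof}
We first compute $L\cdot M$ from the cone $\lim_{c\to\infty}cL$. Away from the zeros of $p$, the function $f$ is locally $y^m$. So the cone is there the conormal bundle of $\PP^1$, with multiplicity $m-1$. At a zero of $p$, the cotangent fibre occurs with multiplicity one, since $(\xi,\eta)$ is birational on \eqref{param}. These two kinds of component meet the zero section with numbers $-2$ and $1$. Hence
$$L\cdot M=-2(m-1)+2m=2.$$

Let $j$ be the inclusion in $\PP^1$ of the complement of the $2m$ zeros. There, Bussi's sheaf is $\mathcal V[1]$, where $\mathcal V$ is the local system of rank $m-1$ formed by the reduced cohomology of the sets $\{y:y^m=x^{m-2}\}$. As $m$ is odd, the local monodromy permutes these $m$ points in a single cycle. So its invariants on $A^m/A$ have dimension $e=1$ if $m=0$ in $A$, and $e=0$ otherwise.

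Any perverse extension $P$ has $j_*\mathcal V[1]$ as a subquotient, and its remaining factors are skyscraper sheaves in degree zero. Therefore
$$\chi(X,P)\ \ge\ \chi(X,j_*\mathcal V[1])=2(m-1)^2-2me.$$
This exceeds $2$ unless $m=3$ and $e=1$. In all other cases there is no extension as in the statement, so $o(L)\ne0$ in $A$ by Theorems \ref{main} and \ref{obstr}.

It remains to quantize the singular points over $\F_3$ when $m=3$. The closure of the graph of $f$ is the surface $H=\{xu=y^3\}$, and $\hat L$ is the part $\lambda\ne0$ of its conormal variety. Let $G$ be the intersection complex of $H$ over $\F_3$.

The link of the singular point of $H$ is $S^3/\mu_3$. Its $H^0$ and $H^1$ over $\F_3$ both have dimension one, so the stalk $G_0$ has Euler characteristic zero. The complex link is the Milnor fibre of a node, an annulus, which also has Euler characteristic zero. So the cotangent fibre at $0$ does not occur in $\CC(G)$. As $G$ is perverse over a field, its microsupport is the conormal variety of $H$. Since $Q$ is trivial, $G$ is a quantization.

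Hence $o(L)=3$, and Theorem \ref{main} provides the extension in characteristic $3$.
\end{proof}

\section{Relation with other works and further research}\label{s4}

\begin{center}\textbf{The work of Kashiwara and Vilonen \cite{KV}}\end{center}

Kashiwara and Vilonen proved that microlocal perverse sheaves extend uniquely across subsets of codimension three. Their proof uses microdifferential modules and applies in characteristic zero. Petit \cite{Pe} proved an analogue for deformation quantization modules; see also \cite[Thm.~3.3]{MD}. So Proposition \ref{local}(a) was known in characteristic zero. Lemma \ref{uniq}(a) is the standard Hartogs property in codimension two.

It is explained in \cite{KV} that singularities in codimension two can only impose conditions on objects. Losev and Yu \cite{LY} study such conditions for Lagrangians in nilpotent orbits. Theorem \ref{obstr} describes how the condition depends on the coefficient ring, for the object defined by an orientation. Theorem \ref{examples} shows that it can be detected by intersection numbers.

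\begin{center}\textbf{Deformation quantization and microsheaves}\end{center}

Kashiwara and Schapira \cite{KS2} showed that morphisms between simple holonomic deformation quantization modules form a perverse sheaf. Gunningham and Safronov \cite{GS} identified it with Bussi's sheaf, for smooth Lagrangians and complex coefficients, and they expect an integral comparison using microsheaves. Perverse microsheaves were developed by Waschkies \cite{Wa} and by C\^ot\'e, Kuo, Nadler and Shende \cite{CKNS}.

For $A=\C$ and singular loci of codimension at least three, a perverse extension of Bussi's sheaf can be assembled from these works together with \cite{KV}. What we add is the construction and the comparison with \cite{Bu} over $\Z$ and all fields, the treatment of codimension two, and the proof that the unconditional statement is false.

\begin{center}\textbf{Origins of the method}\end{center}

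Comparing vanishing cycles along isotopies of charts is an idea of \cite{BBDJS}. Representing a microsheaf first at a small scale, and then increasing the scale, is in the spirit of the doubling constructions of Guillermou \cite{Gu} and of Nadler and Shende \cite{NS}. Step 2 of Proposition \ref{local} follows the bumping method of Andreotti and Grauert \cite{AG}.

\begin{center}\textbf{Further questions}\end{center}

We have no closed formula for $o(Y)$, and we do not know which primes can divide a nonzero $o(Y)$. We also do not know whether every nonzero $o(Y)$ is detected by an intersection number, as it is in Theorem \ref{examples}. Finally, when $o(L)=o(M)=0$, it is natural to ask whether $P^\bullet_{L,M}\otimes\mathbb Q$ underlies a mixed Hodge module at the singular points.

\end{document}
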